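\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkn}{\mathfrak n}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\fkP}{\mathfrak P}
\newcommand{\Rees}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
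\DeclareMathOperator{\depth}{depth}

\title[A gap theorem for the Buchsbaum-Rim function]{A gap theorem for the Buchsbaum-Rim function of a parameter module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a parameter module in a free module $F$ of rank $r$ over a local ring $A$ of dimension $d\geq 2$. Hayasaka and Hyry proved that $\ell_A(S_{\nu+1}(F)/N^{\nu+1})$ exceeds $e(F/N)\binom{\nu+d+r-1}{d+r-1}$ unless $A$ is Cohen-Macaulay. We find the least possible excess for all $d$, $r$ and $\nu$, and for $\nu\geq 1$ we identify the rings attaining it. We also determine all rings for which the excess is less than the rank of $S_{\nu+1}(F)$, and all rings for which the first Buchsbaum-Rim coefficient satisfies $e_1(F/N)>-r$. Finally, we answer a question of Hayasaka and Hyry on the Cohen-Macaulay case.
\end{abstract}

\maketitle

\section{Introduction}

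Let $(A,\fkm,k)$ be a Noetherian local ring of dimension $d>0$, and let $S=A[X_1,\dots,X_r]$ be the symmetric algebra of $F=S_1=A^r$, where $r>0$. Throughout we put $n=d+r-1$. A submodule $N$ of $F$ generates a graded subalgebra $\Rees(N)=\bigoplus_\nu N^\nu$ of $S$. If $N\subseteq \fkm F$ has finite colength, then by Buchsbaum and Rim \cite{BR} there are integers $e_i(F/N)$ such that
$$\ell_A(S_{\nu+1}/N^{\nu+1})=\sum_{i=0}^{n}(-1)^ie_i(F/N)\binom{\nu+n-i}{n-i}\qquad(\nu\gg0).$$
These are the \emph{Buchsbaum-Rim coefficients}, and $e(F/N)=e_0(F/N)$ is the \emph{Buchsbaum-Rim multiplicity}.

Such a module needs at least $n$ generators, and it is called a \emph{parameter module} if $n$ generators suffice. For a parameter module $N$ we study the function
$$\delta_N(\nu)=\ell_A(S_{\nu+1}/N^{\nu+1})-e(F/N)\binom{\nu+n}{n}\qquad(\nu\geq0).$$

Brennan, Ulrich and Vasconcelos \cite[Theorem 3.4]{BUV} showed that $\delta_N=0$ when $A$ is Cohen-Macaulay. Hayasaka and Hyry proved that $\delta_N(\nu)\geq0$ over every local ring, and that $\delta_N(\nu)\geq1$ if $A$ is not Cohen-Macaulay, first for $\nu=0$ in \cite{HH1} and then for all $\nu$ in \cite[Theorem 1.1]{HH2}. We replace the bound $1$ by the best possible one. Put
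$$\alpha(\nu)=\binom{\nu+r}{r-1},\qquad \beta(\nu)=\binom{\nu+n}{n-1}-\binom{\nu+r}{r-1}.$$
Thus $\alpha(\nu)$ is the rank of $S_{\nu+1}$. Our main result is the following.

\begin{Theorem}\label{main}
Let $(A,\fkm)$ be a Noetherian local ring of dimension $d\geq2$, let $N$ be a parameter module in $F=A^r$, and let $\nu\geq0$.
\begin{enumerate}
\item[$(1)$] If $A$ is not Cohen-Macaulay, then
$$\ell_A(S_{\nu+1}/N^{\nu+1})\geq e(F/N)\binom{\nu+n}{n}+\min\{\alpha(\nu),\beta(\nu)\}.$$
This bound is attained for every triple $(d,r,\nu)$.
\item[$(2)$] Suppose $\nu\geq1$. Equality holds in $(1)$ if and only if $\sum_{i<d}\ell_A(H^i_\fkm(A))=1$ and either
$$H^0_\fkm(A)\neq0,\ \ \alpha(\nu)\leq\beta(\nu),\qquad\text{or}\qquad H^1_\fkm(A)\neq0,\ \ \beta(\nu)\leq\alpha(\nu).$$
\item[$(3)$] The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $\delta_N(\nu)<\alpha(\nu)$;
\item[$(ii)$] $H^i_\fkm(A)=0$ for $i\neq1,d$, and $H^1_\fkm(A)$ has finite length $h$ with $h\beta(\nu)<\alpha(\nu)$.
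\end{enumerate}
When they hold, $\delta_N(j)=h\beta(j)$ for all $j\geq0$.
\end{enumerate}
\end{Theorem}

So one small value of $\delta_N$ determines the whole function, as well as the lengths of all local cohomology modules of $A$ below the top one. Rings with local cohomology only in degrees $1$ and $d$ are familiar from the work of Goto and Shimoda \cite{GS} on Rees algebras of parameter ideals.

The same rings govern the first coefficient. The inequality $e_1(F/N)\leq0$ is \cite[Corollary 1.2]{HH2}. The next theorem accounts for each of the values $0,-1,\dots,-(r-1)$, with no hypothesis on the ring.

\begin{Theorem}\label{e1}
Let $A$ and $N$ be as in Theorem \ref{main}, and let $U$ be the largest ideal of the completion $\widehat A$ whose dimension as a module is less than $d$. The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $e_1(F/N)>-r$;
\item[$(ii)$] $\dim U\leq d-2$, $H^i_\fkm(\widehat A/U)=0$ for $i\neq1,d$, and $H^1_\fkm(\widehat A/U)$ has length $h<r$.
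\end{enumerate}
When they hold, $e_1(F/N)=-h$.
\end{Theorem}

For $r=1$ this is the theorem of Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos on the vanishing of the first Hilbert coefficient of a parameter ideal \cite{G1}; see also \cite[Section 3]{G2}. The vanishing problem in higher rank, raised in \cite[Section 8]{G2}, is the case $h=0$. The threshold $-r$ cannot be lowered (Remarks \ref{remarks}).

The results of \cite{HH2} are derived there from a theorem on the modules $S_{\nu+t}/N^{\nu+1}S_{t-1}$. Their length is at least $e(F/N)\binom{\nu+n}{n}$, and equality forces $A$ to be Cohen-Macaulay \cite[Theorem 3.1]{HH2}. The converse is left open for $2\leq t\leq d$ in \cite[Remarks 3.3]{HH2}, apart from the cases $\nu=0$ and $d=2$. It holds in the whole range.

\begin{Theorem}\label{twist}
Let $A$ be a Cohen-Macaulay local ring of dimension $d>0$, and let $N$ be a parameter module in $F=A^r$. Then
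$$\ell_A(S_{\nu+t}/N^{\nu+1}S_{t-1})=e(F/N)\binom{\nu+n}{n}$$
for all $\nu\geq0$ and $1\leq t\leq d$.
\end{Theorem}

We take from \cite{HH2} the idea of replacing entries of the matrix of $N$ by variables and comparing a length with a multiplicity. Here only one column is replaced. This produces a parameter module of rank $r-1$, and the main point is that $\delta_N$ drops strictly in the process unless $A$ and $N$ are very restricted. Section 2 is devoted to this step. In section 3 we deduce Theorems \ref{main} and \ref{e1} from a more precise result (Theorem \ref{main2}). Theorem \ref{twist} is proved in section 4.

\section{Preliminaries}

All rings are Noetherian. For $g_1,\dots,g_m\in F$, let $I_s(g_1,\dots,g_m)$ be the ideal of $s$-minors of the $r\times m$ matrix of coefficients, with $I_0=A$. We write $I_s(N)$ when the $g_j$ generate $N$. Let $m\geq r-1$. By Eagon and Northcott \cite{EN}, the minimal primes of $I_r(g_1,\dots,g_m)$ have height at most $m-r+1$. If the grade of this ideal is $m-r+1$, then the Eagon-Northcott complex, which has that length, resolves the quotient ring; the latter is then Cohen-Macaulay if $A$ is.

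Let $E$ be a finite module over a local ring $(R,\fkn)$, and let $x=x_1,\dots,x_s$ lie in $\fkn$. When the Koszul homology modules $H_i(x;E)$ have finite length for $i>0$, put $\chi_1(x;E)=\sum_{i>0}(-1)^{i-1}\ell(H_i(x;E))$. If $E/xE$ has finite length, Serre's theorems \cite[Section 4.7]{BH} give
\begin{equation}\label{serre}
\ell(E/xE)=e(x;E)+\chi_1(x;E),\qquad \chi_1(x;E)\geq0,
\end{equation}
and $\chi_1(x;E)=0$ only if $H_i(x;E)=0$ for all $i>0$. If the ideal $(x)$ has grade $s-1$ on $E$, and $x'$ is a maximal $E$-sequence in it, then $H_1(x;E)\cong\Hom(R/(x),E/x'E)$ by \cite[Theorem 1.6.16]{BH}. In that case, therefore,
\begin{equation}\label{depth}
\depth H_1(x;E)\geq\min\{2,\ \depth E-s+1\}.
\end{equation}

If $R$ is a quotient of a Gorenstein local ring $Q$, put $K^i(R)=\Ext_Q^{\dim Q-i}(R,Q)$. Its Matlis dual is $H^i_\fkn(R)$. We call $R$ \emph{unmixed} if it is such a quotient and $\dim R/\fkp=\dim R$ for all $\fkp\in\Ass R$. By local duality, the last condition means that $\dim K^i(R)<i$ for all $i<\dim R$, where $\dim 0=-\infty$. For unmixed $R$, the non-Cohen-Macaulay locus is $\bigcup_{i<\dim R}\Supp K^i(R)$, and $K^{\dim R}(R)$ has full support. For a set of variables $Y$ we write $R(Y)=R[Y]_{\fkn R[Y]}$. Lengths, dimensions, unmixedness and the modules $K^i$ are compatible with the extension $R\to R(Y)$.

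\begin{Lemma}\label{split}
Let $R$ be a local ring with $\dim R\leq d$, and let $L\subseteq R^r$ be a submodule of finite colength generated by $n$ elements. Let $\lambda_L(\nu)$ be the colength of $L^{\nu+1}$ in the $(\nu+1)$-st symmetric power of $R^r$. Then $e_L=\lim_{\nu\to\infty}\lambda_L(\nu)/\binom{\nu+n}{n}$ exists, and $\lambda_L(\nu)\geq e_L\binom{\nu+n}{n}$ for all $\nu\geq0$. If $L=L^*\oplus R\subseteq R^{r-1}\oplus R$, then $\lambda_L(\nu)=\sum_{j=0}^\nu\lambda_{L^*}(j)$.
\end{Lemma}

\begin{proof}
The last formula follows by sorting polynomials according to the exponent of $X_r$. Since $\sum_{j\leq\nu}\binom{j+n-1}{n-1}=\binom{\nu+n}{n}$, it reduces the other claims to the case $r=0$, which is trivial, or to the case where $L$ contains no basis element. In the latter case, if $\dim R<d$, then $\lambda_L(\nu)=O(\nu^{n-1})$ and $e_L=0$. If $\dim R=d$, then $L$ is a parameter module and \cite[Theorem 1.1]{HH2} applies.
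\end{proof}

The proof of the next lemma adapts that of \cite[Theorem 3.1]{G2}.

\begin{Lemma}\label{kappa}
Let $(R,\fkn)$ be an unmixed local ring of dimension $s+1\geq2$ which is not Cohen-Macaulay. Let $x=x_1,\dots,x_s$ be elements of $\fkn$ such that $H_i(x;R)$ has finite length for $i>0$. Put
$$\kappa(x;R)=\ell(H^0_\fkn(R/xR))-\chi_1(x;R).$$
Then $\kappa(x;R)>0$ and $H^0_\fkn(R/xR)\neq0$.
\end{Lemma}

\begin{proof}
If $\fkq\neq\fkn$ is a prime containing $x$, then $x$ is a regular sequence in $R_\fkq$, so $R_\fkq$ is Cohen-Macaulay of dimension $s$. After changing the generators of $(x)$, we may thus assume that $x_1$ avoids the associated primes of $R$ and the non-maximal minimal primes of $K^i(R)$ for $i\leq s$. In particular $x_1$ is regular, and the case $s=1$ is clear.

Let $s\geq2$. Put $x'=x_2,\dots,x_s$, $W=H^0_\fkn(R/x_1R)$ and $R_1=(R/x_1R)/W$. The exact sequences
$$0\to K^{i+1}(R)/x_1K^{i+1}(R)\to K^i(R/x_1R)\to K^i(R)$$
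give $\dim K^i(R_1)<i$ for $1\leq i<s$. So $R_1$ is unmixed of dimension $s$. If it were Cohen-Macaulay, then $H^i_\fkn(R/x_1R)=0$ for $1\leq i<s$. Hence $x_1$ would be injective on $H^i_\fkn(R)$ for $2\leq i\leq s$ and surjective on the finite length module $H^1_\fkn(R)$. All these modules would vanish, contrary to the hypothesis.

Since $W$ has finite length, Koszul homology yields an exact sequence of modules of finite length
\begin{multline*}
\cdots\to H_1(x';W)\to H_1(x;R)\to H_1(x';R_1)\\
\to W/x'W\to H^0_\fkn(R/xR)\to H^0_\fkn(R_1/x'R_1)\to0.
\end{multline*}
The Euler characteristic of $x'$ on $W$ is zero, so $\kappa(x;R)=\kappa(x';R_1)$. Both claims now follow by induction.
\end{proof}

For the rest of this section, $A$ is unmixed of dimension $d\geq2$ with infinite residue field, and $N$ is a parameter module in $F$. We put $K^i=K^i(A)$ and $\PP=\operatorname{Proj}S$. Note that $H^1_\fkm(A)$ has finite length. We say that $N$ is \emph{special} if
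$$H^i_\fkm(A)=0\ \text{ for } i\neq1,d,\qquad\text{and}\qquad I_{r-1}(N)H^1_\fkm(A)=0.$$
A sequence $g_1,\dots,g_q$ in $\fkm F$ is called \emph{general} if
\begin{equation}\label{general}
\dim K^i/I_r(g_1,\dots,g_m)K^i\leq\max\{0,\ \dim K^i-(m-r+1)\}
\end{equation}
for all $i$ and all $m$ with $r-1\leq m\leq q$. Suppose this holds and $m-r+1\leq d$. Taking $i=d$, we see that $I_r(g_1,\dots,g_m)$ has height $m-r+1$. If moreover $m\geq n-2$, then $A$ is Cohen-Macaulay at every non-maximal prime containing this ideal, because $\dim K^i\leq d-2$ for $i<d$.

\begin{Lemma}\label{choice}
The module $N$ is generated by a general sequence $f_1,\dots,f_n$ with the following property: if $I_{r-1}(N)H^1_\fkm(A)\neq0$, then $I_{r-1}(f_1,\dots,f_{r-1})H^1_\fkm(A)\neq0$.
\end{Lemma}

\begin{proof}
We choose the $f_m$ one at a time, each outside finitely many proper submodules of $N$. This is possible because their images in $N/\fkm N$ are proper subspaces and $k$ is infinite. First, $f_m$ avoids $Af_1+\dots+Af_{m-1}$.

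Next, let $Y_i\subseteq\PP$ be the inverse image of $\Supp K^i\setminus\{\fkm\}$. It is empty or has dimension $\dim K^i+r-2$. The module $N$ generates $\cO(1)$ on $Y_i$, so we can require that $f_m$ vanish at no generic point of $Y_i\cap V(f_1,\dots,f_{m-1})$. Then $Y_i\cap V(f_1,\dots,f_m)$ has dimension at most $\dim K^i+r-2-m$. It maps properly onto the punctured support of $K^i/I_r(f_1,\dots,f_m)K^i$, which gives \eqref{general}.

Finally, let $m\leq r-1$ and suppose that $I_{r-1}(f_1,\dots,f_{m-1},v_m,\dots,v_{r-1})$ does not kill $H^1_\fkm(A)$ for some $v_j\in N$. The elements which, when substituted for $v_m$, make this ideal kill $H^1_\fkm(A)$ form a proper submodule of $N$. We let $f_m$ avoid it too.
\end{proof}

For any $g_1,\dots,g_m\in F$, let $\mathcal K$ be the Koszul complex of the sections $g_j$ of $\cO_\PP(1)$, with terms $\cO(-j)^{\binom mj}$ in cohomological degree $-j$. Put
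$$\cC^t_m=\cC^t(g_1,\dots,g_m)=\mathbf R\Gamma(\PP,\mathcal K(t)).$$
This makes sense over any base ring and commutes with base change. There are exact triangles
\begin{equation}\label{triangle}
\cC^{t-1}_{m-1}\xrightarrow{\ g_m\ }\cC^t_{m-1}\to\cC^t_m\to.
\end{equation}
The cohomology of line bundles on $\PP$ shows that $\cC^t_m$ has no cohomology in positive degrees for $t\geq-1$, and that $A\to H^0(\cC^0_m)$ is onto.

For $m\geq r-1$, the complex $\cC^0_m$ is the Eagon-Northcott complex of $g_1,\dots,g_m$. This is its well-known geometric construction (see \cite[Section 6.1]{W}). Indeed, for a generic matrix over $\ZZ$, the complex $\mathcal K$ resolves the structure sheaf of a vector bundle over $\PP^{r-1}_\ZZ$. By the preceding remarks $\cC^0_m$ is then the quotient of the base ring by the ideal of the image of this bundle, which is the prime ideal of maximal minors. The general case follows by base change.

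In particular, let $w_1,\dots,w_r$ be variables and $\omega=\sum w_iX_i$. For $m\geq r-1$, the triangle \eqref{triangle} over $A[w]$ gives an exact sequence
\begin{equation}\label{omega}
H^0(\cC^{-1}_m)[w]\xrightarrow{\ \omega\ }\bigl(A/I_r(g_1,\dots,g_m)\bigr)[w]\to A[w]/I_r(g_1,\dots,g_m,\omega)\to0.
\end{equation}

\begin{Lemma}\label{active}
Let $g_1,\dots,g_{n-2}$ be a general sequence. Assume that $H^i_\fkm(A)\neq0$ for some $2\leq i\leq d-1$, or that $I_{r-1}(g_1,\dots,g_{r-1})H^1_\fkm(A)\neq0$. Then the map
$$(X_1,\dots,X_r):H^1_\fkm(\cC^{-1}_{n-2})\to H^1_\fkm(\cC^0_{n-2})^r$$
is not zero.
\end{Lemma}

\begin{proof}
Consider the graded $S$-modules $\HH^i_m=\bigoplus_{t\in\ZZ}H^i_\fkm(\cC^t_m)$. Each of their elements is killed by a power of $\fkm$, and \eqref{triangle} gives exact sequences
$$\HH^i_{m-1}(-1)\xrightarrow{g_m}\HH^i_{m-1}\to\HH^i_m\to\HH^{i+1}_{m-1}(-1)\xrightarrow{g_m}\HH^{i+1}_{m-1}.$$
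Call a triple $(m,i,t)$ \emph{active} if $S_1\cdot[\HH^i_m]_{t-1}\neq0$. We must show that $(n-2,1,0)$ is active. As $g_m\in\fkm S_1$, we have two rules.

(a) \emph{If $(m-1,i+1,t-1)$ is active, then so is $(m,i,t)$.} Take $v\in[\HH^{i+1}_{m-1}]_{t-2}$ with $S_1v\neq0$. After multiplying $v$ by suitable elements of $\fkm$, we may assume that also $\fkm S_1v=0$. Then $g_mv=0$, so $v$ lifts to $[\HH^i_m]_{t-1}$, and $S_1$ does not kill the lift.

(b) \emph{If $(m-1,i,t)$ is active and $[\HH^i_{m-1}]_t$ has finite length, then $(m,i,t)$ is active.} Indeed, $V=S_1[\HH^i_{m-1}]_{t-1}$ satisfies $g_m[\HH^i_{m-1}]_{t-1}\subseteq\fkm V\neq V$, so $V$ has nonzero image in $\HH^i_m$.

We claim that $[\HH^1_m]_0$ has finite length for $r-1\leq m\leq n-2$. The free complex $\cC^0_m$ has length $c=m-r+1\leq d-2$. So $H^1_\fkm(\cC^0_m)$ has a finite filtration whose factors are subquotients of $H^{-j}(\cC^0_m\otimes H^{j+1}_\fkm(A))$ with $0\leq j\leq c$. This module is the Matlis dual of $H^j(\Hom(\cC^0_m,K^{j+1}))$, which is finite and supported on $K^{j+1}/I_r(g_1,\dots,g_m)K^{j+1}$. Since $\dim K^{j+1}\leq j\leq c$, the claim follows from \eqref{general}. By (b), it now suffices to find one $m$ with $r-1\leq m\leq n-2$ such that $(m,1,0)$ is active.

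Suppose that $H^i_\fkm(A)\neq0$ with $2\leq i\leq d-1$, and put $m=i+r-2$, so that $r\leq m\leq n-2$. For $t\leq-r$ we have $[\HH^{i+r-1}_0]_t=\Hom_A(S_{-t-r},H^i_\fkm(A))$, and $X_1$ maps the component of degree $t-1$ onto this one. Hence $(0,i+r-1,-m)$ is active. Applying (a) $m$ times shows that $(m,1,0)$ is active.

In the other case take $m=r-1$. Both $\cC^{-1}_{r-1}$ and $\cC^0_{r-1}$ are isomorphic to $A$, so $X_i$ acts as an element $a_i\in A$. By \eqref{omega}, the linear forms $\sum a_iw_i$ and $\det(g_1,\dots,g_{r-1},\omega)$ generate the same ideal of $A[w]$. Thus $(a_1,\dots,a_r)=I_{r-1}(g_1,\dots,g_{r-1})$, and $(r-1,1,0)$ is active.
\end{proof}

We now replace the last generator of $N$ by a generic one. Fix $f_j=\sum_ic_{ij}X_i$ as in Lemma \ref{choice}, and put $I=I_r(f_1,\dots,f_{n-1})$. Then $\dim A/I=1$, so $I$ contains a regular element. With variables $z=z_1,\dots,z_r$, set
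$$B=A[z]_{(\fkm,z)},\qquad \zeta=\sum_iz_iX_i,\qquad y_i=z_i-c_{in}.$$
Let $L\subseteq B^r$ be generated by $f_1,\dots,f_{n-1},\zeta$. Reduction modulo $y=y_1,\dots,y_r$ recovers $A$ and $N$. Hence $\dim B/I_r(L)\leq r$.

The algebra $\Rees=\Rees(L)\subseteq B[X]$ is a quotient of $B[T]=B[T_1,\dots,T_n]$, where $T_j\mapsto f_j$ for $j<n$ and $T_n\mapsto\zeta$. Put
$$\fkP=(\fkm,z)B[T],\qquad\Lambda=\Rees_\fkP,\qquad A'=A(T).$$
Note that $B[T]_\fkP=A'[z]_{(\fkm,z)}$.

\begin{Lemma}\label{Lambda}
With this notation, the following statements hold.
\begin{enumerate}
\item[$(1)$] $\Lambda$ is unmixed of dimension $r+1$.
\item[$(2)$] $H_i(z;\Lambda)$ has finite length for $i>0$, and $\Lambda/z\Lambda$ is the quotient of $A'/IA'$ by an ideal of finite length.
\item[$(3)$] If $N$ is not special, then $\Lambda$ is not Cohen-Macaulay.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first describe $\Lambda$. Adjoin the row $(T_1,\dots,T_n)$ to the matrix of $L$, and let $J$ be the ideal of $(r+1)$-minors of the result. The map $B[T]/J\to\Rees$ is an isomorphism at all primes of $B$ not containing $I_r(L)$. So its kernel is killed by a power of $I_r(L)$. Since $I\subseteq I_r(L)$ and $I$ contains a regular element, the kernel is exactly the $I$-power torsion.

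Over $A'$ put $\tau_j=T_j/T_{n-1}$ and
$$g_j=f_j-\tau_jf_{n-1}\quad(j\leq n-2),\qquad w_i=z_i-\tau_nc_{i,n-1},\qquad\omega=\sum_iw_iX_i.$$
Column operations turn $J$ into $I_r(g_1,\dots,g_{n-2},\omega)$. Let $\cA$ be the quotient of $A'[w]/I_r(g_1,\dots,g_{n-2},\omega)$ by its $I$-power torsion. It is graded by the degree in $w$, and $\Lambda=\cA_{(\fkm,w)}$.

The sequence $g_1,\dots,g_{n-2}$ is general over $A'$. To see this, let $\tau=\tau_1,\dots,\tau_{n-2}$, and consider $K^i[\tau]/I_r(g_1,\dots,g_m)K^i[\tau]$ localized at $(\fkm,\tau)$. Reduction modulo $\tau$ shows that its dimension is at most $n-2+\dim K^i/I_r(f_1,\dots,f_m)K^i$. Localizing at $\fkm A[\tau]$ lowers the dimension by at least $n-2$, and $A'=A(\tau)(T_{n-1},T_n)$.

Hence $D=A'/I_r(g_1,\dots,g_{n-2})$ has dimension two. At its non-maximal primes $A'$ is Cohen-Macaulay, so the Eagon-Northcott complex is acyclic there and $D$ is Cohen-Macaulay. Thus the non-maximal associated primes of $D$ have dimension two and do not contain $I$. It follows that
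\begin{equation}\label{A0}
\Lambda/w\Lambda=\cA_0=D/H^0_\fkm(D),\qquad H^1_\fkm(\cC^0_{n-2})\cong H^1_\fkm(\cA_0),
\end{equation}
where the complexes $\cC^t_{n-2}$ are now formed with the $g_j$ over $A'$. In particular $\Lambda\neq0$.

(1): The associated primes of the $B[T]$-module $\Rees$ are among the kernels $\mathfrak Q$ of the maps $B[T]\to(B/\fkp B)[X]$ with $\fkp\in\Ass A$. Since $I\not\subseteq\fkp$, such a map becomes onto over the fraction field of $B/\fkp B$. So $\mathfrak Q/\fkp B[T]$ has height $n-r=d-1$. The domain $(B/\fkp B)[T]_\fkP$ is catenary of dimension $d+r$. Thus $\dim(B[T]/\mathfrak Q)_\fkP=r+1$ whenever $\mathfrak Q\subseteq\fkP$.

(2): Put $\Lambda^\circ=(B[T]/J)_\fkP$. Then $\Lambda^\circ/z\Lambda^\circ=A'/IA'$. Let $\fkq=(\fkp,z)$, where $\fkp\supseteq I$ is a non-maximal prime of $A'$. The ring $A'[z]_\fkq$ is Cohen-Macaulay of dimension $d-1+r$, and $\Lambda^\circ_\fkq$ is its quotient by the maximal minors of an $r\times(n-1)$ matrix. As $\Lambda^\circ_\fkq/z\Lambda^\circ_\fkq$ is Artinian, $\Lambda^\circ_\fkq$ is Cohen-Macaulay of dimension $r$ with system of parameters $z$. The kernel of $\Lambda^\circ\to\Lambda$ has dimension at most $r$, being killed by a power of $I_r(L)$. Its localization at $\fkq$ therefore has dimension less than $r$, and so it is zero. Both assertions follow.

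(3): Suppose that $\Lambda$ is Cohen-Macaulay. By (1) and \eqref{A0}, the ideal $(w)$ has grade $r-1$, so $\depth H_1(w;\Lambda)\geq2$ by \eqref{depth}. Now $H_1(w;\Lambda)=H_1(w;\cA)$ is a finite $A'$-module and is the direct sum of its homogeneous components. Its component of degree one,
$$Z=\Ker\bigl((w_1,\dots,w_r):\cA_0^r\to\cA_1\bigr),$$
therefore satisfies $H^1_\fkm(Z)=0$. The composite
$$\cC^{-1}_{n-2}\xrightarrow{(X_1,\dots,X_r)}(\cC^0_{n-2})^r\to\cA_0^r$$
factors through $H^0(\cC^{-1}_{n-2})$, and then through $Z$ by \eqref{omega}. In view of \eqref{A0}, the map of Lemma \ref{active} is zero.

Consequently $H^i_\fkm(A)=0$ for $2\leq i\leq d-1$, and $I_{r-1}(g_1,\dots,g_{r-1})$ kills $H^1_\fkm(A')$. This module contains $H^1_\fkm(A)[\tau]$. Setting $\tau=0$, we find that $I_{r-1}(f_1,\dots,f_{r-1})$ kills $H^1_\fkm(A)$. By Lemma \ref{choice}, $N$ is special.
\end{proof}

\begin{Proposition}\label{key}
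If $N$ is not special, then $e_1(F/N)\leq-r$, and for all $\nu\geq0$ we have
$$\delta_N(\nu)\geq\gamma(\nu):=\binom{\nu+n-1}{n-1}+\binom{\nu+r-1}{r-2},$$
where the last term is zero if $r=1$.
\end{Proposition}

\begin{proof}
Let $E=B[X]/\Rees$, and let $E_\nu$ be its component of degree $\nu+1$. The support of $E_\nu$ is $V(I_r(L))$, and $E_\nu/yE_\nu=S_{\nu+1}/N^{\nu+1}$. Put $\varepsilon(\nu)=\chi_1(y;E_\nu)$ and $P=A[T]$. We proceed in three steps.

\emph{Step 1. There is an integer $\kappa\geq1$ with $\varepsilon(\nu)=\kappa\binom{\nu+n-1}{n-1}+O(\nu^{n-2})$.}
Since $y$ is a regular sequence on $B[X]$, we have
$$H_1(y;E)=\Ker(\Rees/y\Rees\to S),\qquad H_{i+1}(y;E)=H_i(y;\Rees)\quad(i\geq1).$$
These are finite graded modules over $B[T]/(y)=P$ with components of finite length. So they are killed by a power of $\fkm$, and the stated formula holds with $\kappa=\sum_{i>0}(-1)^{i-1}\ell(H_i(y;E)_\fkP)$. The module $H_1(y;E)_\fkP$ is the largest submodule of finite length of $\Lambda/y\Lambda$, because $\fkm$ contains an $S$-regular element. Hence $\kappa=\kappa(y;\Lambda)$, which is positive by Lemmas \ref{kappa} and \ref{Lambda}.

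\emph{Step 2. We have $\varepsilon(\nu)\geq1$ for all $\nu\geq0$, and $\varepsilon(\nu)\geq\binom{\nu+n-1}{n-1}$ if $r=1$.}
We apply Lemma \ref{kappa} again, now to the sequence $z$. It shows that $H^0_\fkm(\Lambda/z\Lambda)\neq0$. By Lemma \ref{Lambda} (2), this module is a quotient of $H^0_\fkm(A/I)\otimes_AA'$. So there is $u\in A$ with nonzero image in $\Lambda/z\Lambda$ and with $\fkm^qu\subseteq I$ for some $q$.

Let $v$ be the class of $u\zeta$ in $\Rees/z\Rees$. It lies in $H_1(z;E)=\Ker(\Rees/z\Rees\to S)$. Since $IF\subseteq Af_1+\dots+Af_{n-1}$, we have $I\zeta\subseteq z\Rees$, whence $\fkm^qv=0$. If $p\in P\setminus\fkm P$, then $pv\neq0$, as its image $pT_nu$ in $\Lambda/z\Lambda$ is a unit multiple of $u$. Thus $V_\nu=P_\nu v$ is a submodule of finite length of $H_1(z;E_\nu)$ which needs $\binom{\nu+n-1}{n-1}$ generators.

If $\varepsilon(\nu)=0$, then $E_\nu$ is Cohen-Macaulay of dimension $r$. The module $E_\nu/zE_\nu$ has support $V(I)$, of dimension one, so $(z)$ has grade $r-1$ on $E_\nu$. By \eqref{depth}, $H_1(z;E_\nu)$ has positive depth, which contradicts $V_\nu\neq0$. If $r=1$, then $V_\nu\subseteq E_\nu$, and
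$$\varepsilon(\nu)=\ell(0:_{E_\nu}y)\geq\ell(0:_{V_\nu}y)=\ell(V_\nu/yV_\nu)\geq\binom{\nu+n-1}{n-1}.$$

\emph{Step 3. Induction on $r$.}
By \eqref{serre} and the associativity formula,
$$\ell_A(S_{\nu+1}/N^{\nu+1})=\varepsilon(\nu)+\sum_\fkq e(y;B/\fkq)\,\lambda_{L_\fkq}(\nu),$$
where $\fkq$ runs over the primes containing $I_r(L)$ with $\dim B/\fkq=r$. For these, $\dim B_\fkq\leq d$, so Lemma \ref{split} applies to $L_\fkq$. Comparing leading terms with the help of Step 1 gives $e(F/N)=\sum_\fkq e(y;B/\fkq)e_{L_\fkq}$. Therefore
\begin{equation}\label{sum}
\delta_N(\nu)=\varepsilon(\nu)+\sum_\fkq e(y;B/\fkq)\Bigl(\lambda_{L_\fkq}(\nu)-e_{L_\fkq}\binom{\nu+n}{n}\Bigr),
\end{equation}
and every summand is non-negative. As $-e_1(F/N)=\lim\delta_N(\nu)/\binom{\nu+n-1}{n-1}$, Steps 1 and 2 settle the case $r=1$.

Let $r\geq2$. Then $\fkq=\fkm B$ occurs in the sum, with $e(y;B/\fkq)=1$ and $B_\fkq=A(z)$. Over this ring $\zeta$ is a basis element, so $L_\fkq=N^*\oplus A(z)\zeta$, where $N^*$ is a parameter module in a free module $F^*$ of rank $r-1$. The invariance of Fitting ideals gives
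$$I_{r-2}(N^*)=I_{r-1}(L_\fkq)\supseteq I_{r-1}(f_1,\dots,f_{r-1})A(z).$$
By Lemma \ref{choice}, $N^*$ is not special. From \eqref{sum} and Lemma \ref{split} we get
$$\delta_N(\nu)\geq\varepsilon(\nu)+\sum_{j=0}^\nu\delta_{N^*}(j).$$
Step 1 and the induction hypothesis now give $-e_1(F/N)\geq\kappa-e_1(F^*/N^*)\geq r$. Step 2 and the induction hypothesis give
$$\delta_N(\nu)\geq1+\sum_{j=0}^\nu\left\{\binom{j+n-2}{n-2}+\binom{j+r-2}{r-3}\right\}=\gamma(\nu).\qedhere$$
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{e1}}

Both theorems will follow from the next one. We use the word special as in section 2, whatever the residue field, and $\mu$ denotes the minimal number of generators.

\begin{Theorem}\label{main2}
Let $A$, $N$ and $U$ be as in Theorem \ref{e1}. Put $\bar A=\widehat A/U$, and let $\bar N$ be the parameter module generated by $N$ in $\bar F=\bar A^r$.
\begin{enumerate}
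\item[$(1)$] If $\bar N$ is not special, then $\delta_N(\nu)\geq\gamma(\nu)$ for all $\nu\geq0$, and $e_1(F/N)\leq-r$.
\item[$(2)$] If $\bar N$ is special and $h=\ell(H^1_\fkm(\bar A))$, then
$$\delta_N(\nu)\geq h\beta(\nu)+\mu(U)\alpha(\nu)$$
for all $\nu\geq0$, with equality when $U=0$. Moreover, $e_1(F/N)=-h$ if $\dim U\leq d-2$, and $e_1(F/N)\leq-h-\binom{n-1}{r-1}$ if $\dim U=d-1$.
\end{enumerate}
\end{Theorem}

We need one more lemma. Let $f_j=\sum_ic_{ij}X_i$ $(1\leq j\leq n)$ generate $N$, and define $\varphi:P=A[T]\to S$ by $\varphi(T_j)=f_j$. From now on $J\subseteq\Ker\varphi$ denotes the ideal of $(r+1)$-minors of the matrix $(c_{ij})$ with the row $(T_1,\dots,T_n)$ adjoined.

\begin{Lemma}\label{special}
Let $d\geq2$. Assume that $H^i_\fkm(A)=0$ for $i\neq1,d$, and that $H=H^1_\fkm(A)$ has finite length $h$ and is killed by $I_r(N)$. Let $\widetilde A=\Gamma(\Spec A\setminus\{\fkm\},\cO)$. Then $\Ker\varphi=J\widetilde A[T]$, and $\delta_N(\nu)=h\beta(\nu)$ for all $\nu\geq0$.
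\end{Lemma}

\begin{proof}
There is an exact sequence $0\to A\to\widetilde A\to H\to0$, and $\widetilde A$ is a maximal Cohen-Macaulay $A$-module. So each localization $(R,\fkn)$ of $\widetilde A$ at a maximal ideal is Cohen-Macaulay of dimension $d$. For an $A$-module $M$, let $\varphi_M$ be the component of degree $\nu+1$ of $\varphi\otimes M$. By \cite[Theorem 3.4]{BUV}, $\ell_A(\Coker\varphi_{\widetilde A})=\tilde e\binom{\nu+n}{n}$ with $\tilde e$ independent of $\nu$.

At primes of $R$ other than $\fkn$, the ideal $JR[T]$ agrees with the kernel of $R[T]\to R[X]$ and has height $n-r=d-1$. Since $\fkn R[T]$ has height $d$, the ideal $JR[T]$ has height $d-1$. Hence $R[T]/JR[T]$ is Cohen-Macaulay and has no $\fkn$-torsion. It follows that $J\widetilde A[T]$ is the kernel of $\widetilde A[T]\to\widetilde A[X]$.

The coefficients of the generators of $J$ lie in $I_r(N)$, so $J\widetilde A[T]\subseteq P$. This proves the first claim and shows that $\Ker\varphi_{\widetilde A}\to\Ker\varphi_H$ is zero. The snake lemma then gives an exact sequence
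$$0\to\Ker\varphi_H\to S_{\nu+1}/N^{\nu+1}\to\Coker\varphi_{\widetilde A}\to\Coker\varphi_H\to0.$$
The ranks of $P_{\nu+1}$ and $S_{\nu+1}$ differ by $\beta(\nu)$, so $\ell_A(S_{\nu+1}/N^{\nu+1})=\tilde e\binom{\nu+n}{n}+h\beta(\nu)$. Since $\beta$ has degree $n-1$, we have $\tilde e=e(F/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We replace $A$ by $\widehat A(Y)$, with one variable $Y$. Then $\bar A=A/U$ satisfies the assumptions of section 2. Put $\mathfrak a=US\cap\Rees(N)$ and $\rho(\nu)=\ell(US_{\nu+1}/\mathfrak a_{\nu+1})$. This is the difference between the Buchsbaum-Rim functions of $N$ and $\bar N$. Since $I_r(N)^{\nu+1}US_{\nu+1}\subseteq UN^{\nu+1}\subseteq\mathfrak a$, we have $\rho(\nu)=O(\nu^{\dim U+r-1})$. Hence $e(F/N)=e(\bar F/\bar N)$ and
\begin{equation}\label{rho}
\delta_N(\nu)=\delta_{\bar N}(\nu)+\rho(\nu).
\end{equation}

(1): This follows from \eqref{rho} and Proposition \ref{key}.

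(2): Lemma \ref{special}, applied to $\bar A$, gives $\delta_{\bar N}=h\beta$. For the inequality it is thus enough to prove that $\mathfrak a_{\nu+1}\subseteq\fkm US_{\nu+1}$.

Let $\xi\in P_{\nu+1}$ satisfy $\varphi(\xi)\in US$. By Lemma \ref{special}, the image of $\xi$ in $\bar A[T]$ is a sum of monomials times linear forms $b\Delta$, where $b$ lies in the ring $\widetilde A$ attached to $\bar A$ and $\Delta$ is one of the minors generating $J$. As $\varphi(UP_j)\subseteq\fkm US$ for $j>0$, it suffices to show that $\varphi(\eta)\in\fkm US_1$ for a lift $\eta\in P_1$ of such a form $b\Delta$.

Fix $i$, and expand $\Delta$ along the row $(T_j)$ and the row $(c_{ij})_j$. Since $bI_{r-1}(\bar N)\subseteq\bar A$, there are $b_{jl}\in A$ with
$$\eta\equiv\sum_{j<l}b_{jl}(c_{il}T_j-c_{ij}T_l)\pmod{UP_1}.$$
The coefficient of $X_i$ in $\varphi(c_{il}T_j-c_{ij}T_l)$ is zero. So the coefficient of $X_i$ in $\varphi(\eta)$ belongs to $\fkm U$. This holds for every $i$, as required.

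We turn to $e_1(F/N)$. We have $\beta(\nu)=\binom{\nu+n-1}{n-1}+O(\nu^{n-2})$. If $\dim U\leq d-2$, then $\rho(\nu)=O(\nu^{n-2})$, and \eqref{rho} gives $e_1(F/N)=-h$.

Let $\dim U=d-1$. For $\fkp\in\Supp U$, the kernel $\mathfrak Q$ of $P\to S/\fkp S$ is not contained in $\fkm P$. This is clear for $\fkp=\fkm$. Otherwise $\mathfrak Q\neq\fkm P$, and $\mathfrak Q/\fkp P$ has height $d-1$, which is at least the height $\dim A/\fkp$ of $\fkm P/\fkp P$. Since $US$ has a finite filtration with factors $S/\fkp S$, we conclude that $\mathfrak a_{\fkm P}=0$. The finite graded $P$-module $\mathfrak a/U\Rees(N)$ has components of finite length, and these lengths are therefore $O(\nu^{n-2})$. Consequently
$$\rho(\nu)=\ell(US_{\nu+1}/UN^{\nu+1})+O(\nu^{n-2})\geq\alpha(\nu)\,\ell(U/\fkm^{\nu+1}U)+O(\nu^{n-2}).$$
The coefficient of $\nu^{n-1}$ on the right is at least $1/((r-1)!\,(d-1)!)$. So $e_1(F/N)\leq-h-\binom{n-1}{r-1}$.
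\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A$ is complete. Since $n>r$, we have
\begin{equation}\label{compare}
\gamma(\nu)\geq\binom{\nu+r-1}{r-1}+\binom{\nu+r-1}{r-2}=\alpha(\nu),
\end{equation}
with strict inequality for $\nu\geq1$. Also $r\beta(\nu)\geq r\binom{\nu+r}{r}=(\nu+1)\alpha(\nu)$.

(3): If (i) holds, then Theorem \ref{main2} and \eqref{compare} show that $\bar N$ is special and $U=0$. Hence $\delta_N=h\beta$, and (ii) follows. If (ii) holds, then $h<r$. So $\fkm^r$ kills $H^1_\fkm(A)$, and Lemma \ref{special} gives $\delta_N=h\beta$.

(1): If $\delta_N(\nu)<\alpha(\nu)$, then $\delta_N(\nu)=h\beta(\nu)$ by (3), and $h\geq1$ because $A$ is not Cohen-Macaulay. This proves the inequality.

For its sharpness, suppose first that $\bar A$ is Cohen-Macaulay. By Lemma \ref{special}, $\varphi^{-1}(US)=J+UP$. Hence $\mathfrak a=U\Rees(N)$, and
\begin{equation}\label{CMbar}
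\delta_N(\nu)=\ell(US_{\nu+1}/UN^{\nu+1})\geq\alpha(\nu)\,\ell(U/\fkm^{\nu+1}U).
\end{equation}
Now let $\sum_{i<d}\ell(H^i_\fkm(A))=1$. If $H^0_\fkm(A)\neq0$, then $U\cong k$ and $\bar A$ is Cohen-Macaulay, so $\delta_N=\alpha$. If $H^1_\fkm(A)\neq0$, then $\delta_N=\beta$ by Lemma \ref{special}. The two cases are realized by
$$k[[x_1,\dots,x_d,u]]/u(x_1,\dots,x_d,u)\quad\text{and}\quad k[[x_1,\dots,x_d,u_1,\dots,u_d]]/\bigl((x)\cap(u)\bigr).$$
Parameter modules of every rank exist: for a system of parameters $a_1,\dots,a_d$, take
\begin{equation}\label{band}
f_j=\sum_ia_{j-i+1}X_i\qquad(1\leq j\leq n),
\end{equation}
where $a_l=0$ for $l\notin\{1,\dots,d\}$.

(2): We have just seen that the conditions are sufficient. Assume that equality holds in (1) for some $\nu\geq1$. Then $\delta_N(\nu)\leq\alpha(\nu)<\gamma(\nu)$, so $\bar N$ is special, and
$$0<h\beta(\nu)+\mu(U)\alpha(\nu)\leq\min\{\alpha(\nu),\beta(\nu)\}.$$
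If $U=0$, this gives $h=1$ and $\beta(\nu)\leq\alpha(\nu)$. If $U\neq0$, it gives $h=0$ and $\alpha(\nu)\leq\beta(\nu)$. In that case $\bar A$ is Cohen-Macaulay, and \eqref{CMbar} forces $\ell(U/\fkm^2U)=1$. Hence $U\cong k$, and $H^0_\fkm(A)=U$ is the only nonzero local cohomology module of degree less than $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{e1}]
Note that $\binom{n-1}{r-1}\geq r$. If (i) holds, Theorem \ref{main2} therefore shows that $\bar N$ is special, that $\dim U\leq d-2$, and that $h=-e_1(F/N)<r$. If (ii) holds, then $I_{r-1}(\bar N)\subseteq\fkm^{r-1}\bar A$ kills $H^1_\fkm(\bar A)$. So $\bar N$ is special and $e_1(F/N)=-h$.
\end{proof}

\begin{Remarks}\label{remarks}
(1) The threshold in Theorem \ref{e1} is sharp, even among reduced equidimensional rings. Let $d\geq3$ and
$$A=k[[x,u_1,\dots,u_{d-1},v_1,\dots,v_{d-1}]]/\bigl((u)\cap(v)\bigr).$$
The normalization $\widetilde A$ is Cohen-Macaulay and $M=\widetilde A/A\cong k[[x]]$, so $H^2_\fkm(A)$ has infinite length. Define $N$ by \eqref{band} with the parameters $x,u_1+v_1,\dots,u_{d-1}+v_{d-1}$. On $M$, the map $\varphi$ sends $T_j$ to $xX_j$ for $j\leq r$ and to $0$ for $j>r$. Thus $\Ker\varphi_M$ is free of rank $\beta(\nu)$ over $k[[x]]$, the image of $\Ker\varphi_{\widetilde A}$ in it is $x^r\Ker\varphi_M$, and $\Coker\varphi_M$ has length $(\nu+1)\alpha(\nu)$. The snake lemma argument of Lemma \ref{special} gives
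$$\delta_N(\nu)=r\beta(\nu)-(\nu+1)\alpha(\nu),\qquad e_1(F/N)=-r.$$
For $d=3$ and $r=2$ we get $\delta_N(0)=2=\alpha(0)=\beta(0)$. So the hypothesis $\nu\geq1$ in Theorem \ref{main} (2) is needed.

(2) If $d=1$, then $\bar A$ is Cohen-Macaulay and $\bar A[T]\to\bar A[X]$ is injective, so \eqref{CMbar} still holds. The optimal bound for non-Cohen-Macaulay rings is then $\delta_N(\nu)\geq\alpha(\nu)$.

(3) Let $d\geq2$ and $r\geq2$, and suppose that $\widehat A$ is unmixed and not Cohen-Macaulay. Theorem \ref{main2} shows that $\delta_N(\nu)\geq\beta(\nu)$ whenever $\beta(\nu)\leq\gamma(\nu)$, and also for all large $\nu$. This is optimal by Lemma \ref{special}. We have not been able to decide whether the same inequality holds for the remaining values of $\nu$.
\end{Remarks}

\section{Proof of Theorem \ref{twist}}

Let $f_1,\dots,f_n$ generate $N$. The ring $\ZZ[T]/(T_1,\dots,T_n)^{\nu+1}$ has a graded free resolution over $\ZZ[T]$ with terms $\ZZ[T](-\nu-i)^{b_i}$ for $1\leq i\leq n$. Substituting $f_j$ for $T_j$ and twisting by $\nu+t$, we obtain a complex
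$$\cF:\quad0\to\cO(t-n)^{b_n}\to\dots\to\cO(t-1)^{b_1}\to\cO(\nu+t)\to0$$
on $\PP=\operatorname{Proj}S$. It is exact away from the closed fibre, so $\mathbf R\Gamma(\PP,\cF)$ has homology of finite length.

Let $1\leq t\leq d$. The terms $\cF_i$ with $i\leq t$ have only $H^0$, and they contribute free modules in the homological degrees $0,\dots,t$. The terms with $i>t$ have only $H^{r-1}$, which vanishes for $i<t+r$. They contribute free modules in the homological degrees $i-r+1$, that is, in degrees $t+1,\dots,d$. Hence $\mathbf R\Gamma(\PP,\cF)$ is represented by a free complex of length at most $d$ with $H_0=S_{\nu+t}/N^{\nu+1}S_{t-1}$. Since $\depth A=d$, this complex is acyclic by the acyclicity lemma, and the length of $H_0$ is its Euler characteristic.

Let $\sigma_j$ be the Euler characteristic of $\cC^j(f_1,\dots,f_n)$. The powers of $(T)$ filter $\ZZ[T]/(T)^{\nu+1}$ with factors $\ZZ(-i)^{\binom{i+n-1}{n-1}}$ for $0\leq i\leq\nu$, and $\ZZ$ is resolved by the Koszul complex. Therefore
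$$\ell_A(S_{\nu+t}/N^{\nu+1}S_{t-1})=\sum_{i=0}^\nu\binom{i+n-1}{n-1}\sigma_{\nu+t-i}.$$
For $t=1$, the left side equals $e(F/N)\binom{\nu+n}{n}$ for all $\nu$ by \cite[Theorem 3.4]{BUV}. Induction on $\nu$ then gives $\sigma_j=e(F/N)$ for all $j\geq1$. Inserting these values for arbitrary $t$ proves the theorem. \qed

\end{document}
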